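\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title{Optimal growth conditions for stationary fractional mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range of growth exponents of a local coupling that guarantees a classical solution of the stationary mean field game system on the $N$-dimensional torus, with diffusion $\Ds$, $s\in(1/2,1)$. The Hamiltonian is convex, with arbitrary growth $\gamma>1$. Let $\sigma=(2s-1)\gamma/(\gamma-1)$. Solutions exist for all locally Lipschitz couplings with $-(1+m)^{\alpha_-}\lesssim f(x,m)\lesssim(1+m)^{\alpha_+}$ if and only if $N\alpha_-<\sigma$ and $(N-\sigma)\alpha_+\le\sigma$. Both conditions are necessary for each individual Hamiltonian. In particular, and in contrast with the case of the Laplacian, a game with quadratic Hamiltonian and nonnegative, monotone coupling of polynomial growth may have no classical solution.

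\bigskip
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35R11, 49N80, 35Q89, 35Q84, 35B45.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{ll} and by Huang, Malham\'e and Caines \cite{hmc}, describe the equilibria of a continuum of identical agents, each reacting to the distribution of the others. Suppose that the agents move on the torus $Q:=\R^N/\Z^N$, are subject to a $2s$-stable noise, and minimize a long-run average cost. Then the value function $u$, the optimal cost $\lambda\in\R$ and the density $m\ge0$ satisfy
\begin{equation}\label{mfg}
\begin{cases}
\Ds u+H(\nabla u)+\lambda=f(x,m),\\
\Ds m-\dv(m\nabla H(\nabla u))=0,\\
\int_Q m\,dx=1.
\end{cases}
\end{equation}
Here $s\in(\frac12,1)$, functions on $Q$ are identified with periodic functions on $\R^N$, and
\[
\Ds u(x)=c_{N,s}\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy .
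\]
We assume that $H\in C^1(\R^N)$ is convex and that, for some $\gamma>1$ and $C_H>0$,
\begin{equation}\label{H}
C_H^{-1}|p|^\gamma-C_H\le H(p)\le C_H(1+|p|^\gamma)\qquad\text{for all }p\in\R^N.
\end{equation}
All our results are expressed through the exponent
\[
\sigma:=(2s-1)\gamma',\qquad\text{where }\gamma':=\frac{\gamma}{\gamma-1}.
\]

System \eqref{mfg} was first studied by Cesaroni, Cirant, Dipierro, Novaga and Valdinoci \cite{ccdnv}. Their Theorem 1.1 gives a solution in three situations. In the first, $f$ is a smoothing operator with values in a bounded subset of $W^{1,\infty}(Q)$. In the second, $f$ is local and bounded, and $\gamma\le2s$. In the third, $f$ is local, $|f|\le K(1+m)^\alpha$ with $\alpha<\sigma/N$, and $\gamma<N/(N-2s+1)$, that is, $\sigma>N$ (for $N=1$ they require $\gamma\le 2s$). They expected the last restriction on $\gamma$ to be removable. Later work on fractional games has dealt mainly with time-dependent problems, see e.g.\ \cite{cg,ej}, and we know of no improvement of these results for local couplings.

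Much more is known for $s=1$, where $\sigma=\gamma'$; see the survey in \cite{g26}. The exponents $\gamma'/N$ and $\gamma'/(N-\gamma')$ go back to Cirant \cite{c16}. He obtained classical solutions for aggregating couplings below the first exponent, and for congesting or small aggregating couplings below the second. The critical aggregating cases are studied in \cite{ckwz,ccv}. For couplings like $m^\alpha+V(x)$, second order estimates give smooth solutions when $\alpha<\gamma'/(N-2-\gamma')$ \cite{gp}, and variational solutions at this endpoint \cite{k}.

\smallskip

By a \emph{solution} of \eqref{mfg} we mean a triple $(u,\lambda,m)\in C^1(Q)\times\R\times C(Q)$, with $m\ge0$, that satisfies the equations in the sense of distributions. As in \cite{ccdnv}, it is \emph{classical} if $u\in C^{2s+\theta}(Q)$ for all $\theta<2s-1$ and $m$ lies in the Bessel potential space $H^{2s-1}_p(Q)$ for all $p\in(1,\infty)$. If $f$ is locally Lipschitz, or is an operator with values in $W^{1,\infty}(Q)$, then every solution is classical (Lemma \ref{basic}). This cannot be expected if $f$ is only continuous.

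Our first result is proved in Sections \ref{sec:bdd} and \ref{sec:unbdd}.

\begin{theorem}\label{main}
Let $s\in(\frac12,1)$ and $\gamma>1$. There exists $\eps_0=\eps_0(N,s,\gamma,C_H)>0$ such that \eqref{mfg} has a solution in each of the following cases.
\begin{enumerate}
\item The coupling is an operator $m\mapsto f[m]$ that maps the probability densities of class $C^\theta(Q)$, for some $\theta\in[0,2s-1)$, continuously into a bounded subset of $C(Q)$.
\item The coupling $f:Q\times[0,\infty)\to\R$ is continuous, satisfies
\begin{equation}\label{lower}
f(x,m)\ge-\eps_0\,m^{\sigma/N}-K
\end{equation}
for some $K>0$, and one of the following holds:
\begin{enumerate}
\item $\sigma>N$;
\item $\sigma=N$ and $f(x,m)\le K(1+m)^\alpha$ for some $\alpha>0$;
\item $\sigma<N$ and $f(x,m)\le K(1+m)^{\sigma/(N-\sigma)}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Our second result, proved in Section \ref{sec:non}, shows that neither exponent can be improved, whatever the Hamiltonian.

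\begin{theorem}\label{non}
Let $s\in(\frac12,1)$, $\gamma>1$, and let $H$ be any Hamiltonian as above.
\begin{enumerate}
\item There exist $A>0$ and a locally Lipschitz $f$, with $-A(1+m)^{\sigma/N}\le f\le0$, for which \eqref{mfg} has no solution.
\item If $\sigma<N$ and $\alpha>\sigma/(N-\sigma)$, there exist $A>0$ and a locally Lipschitz $f$, nondecreasing in $m$ and with $0\le f\le A(1+m)^\alpha$, for which \eqref{mfg} has no solution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{iff}
Fix $H$ and $\alpha_-,\alpha_+\ge0$. System \eqref{mfg} has a classical solution for every $K>0$ and every locally Lipschitz $f$ with $-K(1+m)^{\alpha_-}\le f\le K(1+m)^{\alpha_+}$ if and only if
\[
N\alpha_-<\sigma\qquad\text{and}\qquad(N-\sigma)\,\alpha_+\le\sigma .
\]
\end{corollary}

Let us comment on these statements. Theorem \ref{main} removes all the restrictions on $\gamma$ in \cite{ccdnv}. In the range $\sigma>N$, which contains the third case of that paper, it also removes the upper bound on $f$ altogether. The starting point is a scale-invariant gradient bound for the Hamilton-Jacobi equation with bounded right-hand side. We obtain it by blow-up and a Liouville argument, a strategy used for $s=1$ in \cite{c16,cv}. Earlier Lipschitz bounds are in \cite{bcci,blt}, and related regularity and Liouville theorems for nonlocal equations are in \cite{g21,bqt,bst,cllt}. We give a full proof because we need a local version.

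The gradient bound and an energy estimate suffice for growth strictly below $\sigma/(N-\sigma)$, as in \cite{c16}. Case (2c) includes the critical exponent, with no smallness or monotonicity assumption. There we show that a high peak of $m$ would force a fixed amount of a critical norm of $m$ to be present at each of a large number of scales.

Part (2) of Theorem \ref{non} is a nonlocal effect. If $s=1$, $H(p)=|p|^2$ and $f\ge0$, the Hopf-Cole transformation gives $-\Delta\sqrt m\le\lambda\sqrt m$, so the growth of $f$ plays no role (compare \cite{cllp}). For $s<1$ the same Hamiltonian admits counterexamples in every dimension $N\ge2$. The reason is that $\Ds u$ can be positive at a local minimum of $u$. We construct a tower of plateaus, each containing a shallow circular ditch. Agents land on a plateau by a jump and are held in its ditch, from which a controlled fraction jumps to the next plateau.

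Both counterexamples depend on $x$. For the special coupling $m^\alpha+V(x)$ we get a larger range of $\alpha$ in Section \ref{sec:further}, but we do not decide whether all $\alpha$ are admissible. Nor do we treat superpolynomial growth when $\sigma=N$.

\smallskip

Section \ref{sec:fp} contains the estimates for the Fokker-Planck equation and Section \ref{sec:hj} those for the Hamilton-Jacobi equation. Bounded couplings are treated in Section \ref{sec:bdd} and unbounded ones in Section \ref{sec:unbdd}. The counterexamples are in Section \ref{sec:non}, and Section \ref{sec:further} deals with power couplings and uniqueness. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $N,s,\gamma,C_H$.

\section{Stationary fractional Fokker-Planck equations}\label{sec:fp}

We use a mean value formula based on a truncated fundamental solution, as in \cite{s}.

\begin{lemma}\label{kernel}
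There exist radial functions $G\ge0$, supported in $\overline B_1$, and $\omega\in C^\infty(\R^N)$, with $\int\omega=1$, such that $\Ds G=\delta_0-\omega$ and
\begin{gather*}
|\nabla G(x)|\le C|x|^{2s-1-N},\qquad\|\nabla G(\cdot+h)-\nabla G\|_{L^1}\le C|h|^{2s-1},\\
c(1+|x|)^{-N-2s}\le\omega(x)\le C(1+|x|)^{-N-2s},\qquad|D^k\omega|\le C_k\,\omega .
\end{gather*}
\end{lemma}

\begin{proof}
The fundamental solution $\Phi$ of $\Ds$ is a multiple of $|x|^{2s-N}$, and it is radially decreasing (also for $N=1$). Take a smooth concave $\Theta$ with $\Theta(t)=t$ for $t\le\Phi|_{\partial B_1}$ and $\Theta$ constant for $t\ge\Phi|_{\partial B_{1/2}}$. Set $G:=\Phi-\Theta(\Phi)$ and $\omega:=\Ds\Theta(\Phi)$.

For $x\ne0$, concavity gives $\omega(x)>\Theta'(\Phi(x))\Ds\Phi(x)=0$. Also $\omega(0)>0$, since $0$ is a maximum point of $\Theta(\Phi)$. For $|x|>1$ we have $\omega(x)=c_{N,s}\int G(y)|x-y|^{-N-2s}dy$, which gives the bounds on $\omega$. Testing with wider and wider cut-off functions gives $\int\omega=1$. The bounds on $G$ follow from $|D^kG|\le C|x|^{2s-N-k}$, $k=1,2$.
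\end{proof}

Let $G_\rho:=\rho^{2s-N}G(\cdot/\rho)$ and $\omega_\rho:=\rho^{-N}\omega(\cdot/\rho)$. Since $2s>1$, every continuous $v$ with at most linear growth satisfies
\begin{equation}\label{mv}
v=\omega_\rho*v+G_\rho*\Ds v .
\end{equation}
Convolution with $\nabla G$ maps $L^\infty$ into $C^{2s-1}$. It also maps $C^\theta$ into $C^{\theta+2s-1}$ if $\theta\in(0,1)$ and $\theta+2s-1\ne1$, as one sees by placing one of two finite differences on each factor. Thus \eqref{mv} yields the usual Schauder estimates.

For $b\in L^\infty(\R^N;\R^N)$ we write $L_b:=\Ds+b\cdot\nabla$. We call a bounded continuous $m\ge0$ \emph{invariant for $b$} if $\Ds m=\dv(bm)$ in $\R^N$. By mollification, $\int_{\R^N}m\,L_b\phi=0$ for every compactly supported $\phi\in C^{2s+\theta}$, $\theta>0$. In the periodic case the same holds on $Q$ for periodic $\phi$. By \eqref{mv},
\begin{equation}\label{mvm}
m=\omega_\rho*m+\nabla G_\rho*(bm).
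\end{equation}

The following Harnack inequality is a local, stationary relative of the heat kernel bounds in \cite{bj}.

\begin{lemma}\label{harnack}
Let $m$ be invariant for $b$, and let $|b|\le A\rho^{1-2s}$ in $B_\rho(x_0)$. Then
\[
C^{-1}\omega_\rho*m(x_0)\le m(x_0)\le C\,\omega_\rho*m(x_0),\qquad C=C(N,s,A).
\]
\end{lemma}

\begin{proof}
The kernels $\omega_{t\rho}$ and $\omega_\rho$ are comparable for fixed $t>0$. Rescaling by $t\rho$ with $t$ small, it therefore suffices to compare $m(0)$ and $I:=\omega*m(0)$ when $|b|\le\eps$ in $B_4$, with $\eps=\eps(N,s)$ small.

Let $d(x):=1-|x|/4$, and let the maximum $S$ of $d^Nm$ on $\overline B_4$ be attained at $x\in B_4$. Put $t:=d(x)$. Then $\omega_t*m(x)\le Ct^{-N}I$, and $m\le Ct^{-N}S$ in $B_t(x)\subset B_4$. So \eqref{mvm} gives $S\le CI+C\eps S$, whence $m\le CI$ in $B_1$. Using \eqref{mvm} again, $|m(0)-I|\le C\eps I\le I/2$.
\end{proof}

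We recall from \cite[Lemma 2.2 and Proposition 2.4]{ccdnv} that for every $b\in L^\infty(Q;\R^N)$ there is a unique periodic invariant $m$ with $\int_Qm=1$, and that $m\in H^{2s-1}_p(Q)$ for all $p\in(1,\infty)$. We call it the \emph{invariant density} of $b$. By Lemma \ref{harnack} and \eqref{mvm},
\begin{equation}\label{mreg}
m\ge C^{-1}\quad\text{and}\quad\|m\|_{C^{2s-1}(Q)}\le C,\qquad\text{with }C=C(N,s,\|b\|_\infty).
\end{equation}

The next lemma extends \cite[Proposition 6.1]{ccdnv} to all $\gamma>1$.

\begin{lemma}\label{GN}
Let $m$ be the invariant density of $b$ and $E:=1+\int_Qm|b|^{\gamma'}$. Let $q\in(1,\infty]$ and $\nu:=N(1-1/q)$. If $\nu<\sigma$, or if $\nu=\sigma<N$, then
\[
\|m\|_{L^q(Q)}\le C_qE^{\nu/\sigma}.
\]
In particular, $\int_Qm^{1+\sigma/N}\le CE$.
\end{lemma}

\begin{proof}
Define $r$ by $\frac1r=\frac1{\gamma'}+\frac1{\gamma q}$, so that $\|bm\|_r\le E^{1/\gamma'}\|m\|_q^{1/\gamma}$ and $\frac1r-\frac1q=\frac{\nu}{N\gamma'}$. For $\rho\le1$, convolution with $\nabla G_\rho$ maps $L^r(Q)$ into $L^q(Q)$ with norm at most $C_q\rho^{(\sigma-\nu)/\gamma'}$. This follows from Young's inequality if $\nu<\sigma$, and from the Hardy-Littlewood-Sobolev inequality if $\nu=\sigma<N$. Moreover $\|\omega_\rho*m\|_q\le C\rho^{-\nu}$. Inserting these bounds in \eqref{mvm} and absorbing $\|m\|_q^{1/\gamma}$, we get $\|m\|_q\le C_q(\rho^{-\nu}+\rho^{\sigma-\nu}E)$. Now take $\rho=E^{-1/\sigma}$.
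\end{proof}

\section{Gradient bounds for coercive fractional Hamilton-Jacobi equations}\label{sec:hj}

Let $H^*$ be the Legendre transform of $H$. By convexity and \eqref{H}, for $p\neq0$ and $b=\nabla H(p)$,
\begin{equation}\label{Hcons}
|b|\le C(1+|p|^{\gamma-1}),\qquad b\cdot p-H(p)=H^*(b)\ge c|b|^{\gamma'}-C,\qquad b\cdot\frac{p}{|p|}\ge c|p|^{\gamma-1}-C .
\end{equation}
The first two properties also hold at $p=0$. In this section $g$ is bounded and continuous, and $u\in C^1(\R^N)$ has bounded gradient and solves, in the sense of distributions,
\begin{equation}\label{hj}
\Ds u+H(\nabla u)=g\qquad\text{in }\R^N.
\end{equation}
We write $b:=\nabla H(\nabla u)$, so that $L_bu=g+H^*(b)$.

Set $\beta:=2s-\sigma$. Then $1-\beta=\sigma/\gamma=(2s-1)/(\gamma-1)>0$. For $\rho\in(0,1]$, \emph{rescaling by $\rho$} around $x_0$ means replacing $u,H,g,b$ by
\[
\rho^{-\beta}u(x_0+\rho\,\cdot),\qquad\rho^\sigma H(\rho^{\beta-1}\cdot),\qquad\rho^\sigma g(x_0+\rho\,\cdot),\qquad\rho^{2s-1}b(x_0+\rho\,\cdot).
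\]
This preserves \eqref{hj}, and it preserves \eqref{H} with the same constant. Finally, let
\[
[F]:=\sup_{x\in\R^N}\int_{B_1(x)}|F| .
\]

\begin{lemma}\label{morrey}
We have $[\nabla u]^\gamma\le C(1+[g_+])$. Moreover $\|\phi*\Ds u\|_\infty\le C_\phi[\nabla u]$, both for $\phi\in C_c^\infty(\R^N)$ and for $\phi=\omega$.
\end{lemma}

\begin{proof}
The first and second derivatives of $\phi*u$ are bounded by $C_\phi[\nabla u]$. Since $2s>1$, so is $\Ds(\phi*u)$. Convolving \eqref{hj} with a fixed $\phi\in C_c^\infty(\R^N)$ such that $\phi\ge\mathbf 1_{B_1}$, we obtain
\[
[\nabla u]^\gamma\le C\big[|\nabla u|^\gamma\big]\le C\big(1+[g_+]+[\nabla u]\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{local}
If $[g_+]\le A$ and $|g|\le A$ in $B_1$, then $|\nabla u(0)|\le C(N,s,\gamma,C_H,A)$.
\end{proposition}

\begin{proof}
Suppose instead that $u_n,H_n,g_n$ satisfy the assumptions with the same constants and $|\nabla u_n(0)|\to\infty$. By Lemma \ref{morrey}, $[\nabla u_n]\le C$.

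\medskip\noindent{\bf Step 1: Blow-up.}
Let $k:=\max\{N,1-\beta\}$. Let $x_n$ maximize $(1-|x|)^k|\nabla u_n(x)|$ on $\overline B_1$, and put
\[
d_n:=1-|x_n|,\qquad P_n:=|\nabla u_n(x_n)|,\qquad\ell_n:=P_n^{-1/(1-\beta)}.
\]
Since $d_n^kP_n\to\infty$, we have $R_n:=d_n/(2\ell_n)\to\infty$. Rescale by $\ell_n$ around $x_n$ and subtract a constant. We obtain $v_n$ with $v_n(0)=0$, $|\nabla v_n(0)|=1$ and
\[
|\nabla v_n(y)|\le\big(1-|y|/(2R_n)\big)^{-k}\qquad\text{in }B_{R_n}.
\]
For $R\ge R_n$, the average of $|\nabla v_n|$ on $B_R$ is at most $C[\nabla u_n]d_n^{-N}P_n^{-1}\le C$. Hence, for all $R>0$, the averages of $|\nabla v_n|$ and $|v_n|$ on $B_R$ are bounded by $C$ and $CR$ respectively.

Since $\Ds v_n$ is uniformly bounded in $B_{R_n}$, formula \eqref{mv} shows that $\nabla v_n$ is bounded in $C^{2s-1}_{\rm loc}$. The rescaled Hamiltonians are convex and locally uniformly bounded. So, along a subsequence, $v_n\to v$ in $C^1_{\rm loc}$ and
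\[
\Ds v+H_\infty(\nabla v)=0\quad\text{in }\R^N,\qquad|\nabla v|\le1=|\nabla v(0)|,
\]
where $H_\infty$ is convex and $H_\infty(p)\ge C_H^{-1}|p|^\gamma$. The tails pass to the limit thanks to the bound on the averages of $|v_n|$.

\medskip\noindent{\bf Step 2: The limit is affine.}
We have $\nabla v=\omega*\nabla v-\nabla G*H_\infty(\nabla v)$, and $H_\infty$ is locally Lipschitz. Finitely many bootstrap steps give $v\in C^2$. Let $e:=\nabla v(0)$ and $z:=1-\partial_ev\ge0$. Then $z(0)=0$ and $\nabla z(0)=0$. Moreover $\Ds z=\partial_e(H_\infty(\nabla v))$, so $|\Ds z|\le C|\nabla z|$ a.e. As $\omega_\rho\ge c\rho^{2s}\omega$ for $\rho\le1$, formula \eqref{mv} gives
\[
c\rho^{2s}\int\omega z\le\omega_\rho*z(0)=-G_\rho*\Ds z(0)=o(\rho^{2s})\qquad\text{as }\rho\to0.
\]
Thus $z\equiv0$, and so $\nabla v\equiv e$. The equation gives $H_\infty(e)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{global}
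If $\ell\in(0,1]$ and $\|g\|_\infty\le A\ell^{-\sigma}$, then
\[
\|\nabla u\|_\infty\le C\ell^{\beta-1}\quad\text{and}\quad\|b\|_\infty\le C\ell^{1-2s},\qquad C=C(N,s,\gamma,C_H,A).
\]
\end{theorem}

\begin{proof}
Rescale by $\ell$ around an arbitrary point, and apply Proposition \ref{local} and \eqref{Hcons}.
\end{proof}

\section{Bounded coupling}\label{sec:bdd}

We first record some properties of \eqref{mfg} when the right-hand side is a given function.

\begin{lemma}\label{basic}
Let $(u,\lambda,m)$ solve \eqref{mfg} with right-hand side $F\in C(Q)$, and let $b=\nabla H(\nabla u)$. Then $m>0$, and $|\lambda|$, $\|\nabla u\|_{C^{2s-1}}$, $\|m\|_{C^{2s-1}}$ are bounded in terms of $\|F\|_\infty$. If $F\in C^{2s-1}(Q)$, the solution is classical. Classical solutions satisfy
\begin{equation}\label{lambda}
\lambda=\int_Q\big(F-H(\nabla u)\big)=\int_Qm\big(F+H^*(b)\big).
\end{equation}
Two classical solutions with right-hand sides $F_1$, $F_2$ satisfy
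\begin{equation}\label{mono}
\int_Q(F_1-F_2)(m_1-m_2)=-\int_Q\big(m_1D(\nabla u_2,\nabla u_1)+m_2D(\nabla u_1,\nabla u_2)\big)\le0,
\end{equation}
where $D(p,p'):=H(p)-H(p')-\nabla H(p')\cdot(p-p')$.
\end{lemma}

\begin{proof}
The function $\Ds u$ is continuous. By \eqref{mv} with $\rho\to0$, it is nonnegative at a maximum point of $u$ and nonpositive at a minimum point. Hence $|\lambda+H(0)|\le\|F\|_\infty$. The bounds and the regularity follow from Theorem \ref{global}, \eqref{mv} and \eqref{mreg}.

For \eqref{lambda}, integrate the first equation, and use $\int_QmL_bu=0$. Identity \eqref{mono} is that of Lasry and Lions \cite{ll}. To obtain it, multiply the difference of the first equations by $m_1-m_2$, and test the second equations with $u_1-u_2$.
\end{proof}

\begin{theorem}\label{bdd}
In case $(1)$ of Theorem \ref{main}, system \eqref{mfg} has a solution. In particular, it has one for every bounded and continuous local coupling.
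\end{theorem}

\begin{proof}
Let $X$ be the space of functions in $C^1(Q)$ with zero mean. For $u\in X$, let $m_u$ be the invariant density of $\nabla H(\nabla u)$. By \eqref{mreg} and uniqueness, $u\mapsto m_u$ is continuous from $X$ to $C^\theta(Q)$. For $t\in[0,2]$, let $\mathcal T(u,t)\in X$ be the solution $v$ of
\[
\Ds v=(t-1)_+f[m_u]-\min\{t,1\}H(\nabla u)-\lambda,
\]
where the constant $\lambda$ makes the right-hand side have zero mean. By \eqref{mv}, $\mathcal T$ is continuous and compact, and $\mathcal T(\cdot,0)=0$.

Let $u=\mathcal T(u,t)$. If $t\le1$, then $u\in C^{2s+\theta'}$ for some $\theta'>0$, and $\Ds u$ has the same value at a maximum point and at a minimum point of $u$. This forces $u=0$. If $t\ge1$, then $u$ is bounded in $X$ by Lemma \ref{basic}. The Leray-Schauder theorem \cite[Theorem 11.6]{gt} now gives a fixed point of $\mathcal T(\cdot,2)$.
\end{proof}

\section{Local coupling with optimal growth}\label{sec:unbdd}

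We turn to case (2) of Theorem \ref{main}. Enlarging $K$, we may assume that $f\le K$ for $m\le2$. In this section constants may also depend on $K$ and $\alpha$. Given a classical solution, we write
\[
F:=f(\cdot,m),\qquad g:=F-\lambda,\qquad b:=\nabla H(\nabla u).
\]

\subsection{A-priori estimates}

\begin{lemma}\label{energy}
There exists $\eps_0=\eps_0(N,s,\gamma,C_H)\in(0,1)$ with the following property. If \eqref{lower} holds and $f\le K$ for $m\le2$, then every classical solution satisfies
\[
\int_Qm|b|^{\gamma'}+\int_Qm|F|+|\lambda|\le C.
\]
\end{lemma}

\begin{proof}
By \eqref{lambda}, $\int_QmH^*(b)+\int_Q(m-1)F\le C_H$. Distinguishing $m\le2$ and $m\ge2$, we see that
\[
(m-1)F\ge\tfrac12mF_+-\eps_0m^{1+\sigma/N}-Km-C .
\]
With $E$ as in Lemma \ref{GN}, we get $c_1E+\frac12\int_QmF_+\le C+\eps_0C_1E$, where $c_1$ and $C_1$ do not depend on $K$. Choose $\eps_0\le c_1/(2C_1)$. Then $E$ and $\int mF_+$ are bounded. So is $\int mF_-$, by \eqref{lower} and Lemma \ref{GN}. Finally, \eqref{lambda} gives $-C\le\lambda\le C+\int_QF_+\le C$.
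\end{proof}

In the critical case we also need a localized form of the energy estimate.

\begin{lemma}\label{cacc}
Let $\sigma<N$ and $q:=N/(N-\sigma)$, so that $q'=N/\sigma$. Let $(u,\lambda,m)$ be a classical solution and $R\in(0,\frac1{16}]$, and suppose that
\[
\int_Qm|b|^{\gamma'}\le A,\qquad\|g\|_{L^{q'}(Q)}\le A,\qquad g\ge-AR^{-\sigma}.
\]
Then, with $C$ depending also on $A$,
\begin{equation}\label{cacceq}
\int_{B_R}m|b|^{\gamma'}\le CR^{N-\sigma}\,\omega_R*m(0)+C\|m\|_{L^q(B_{4R}\setminus B_R)}^{1/\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Rescale by $R$ around $0$, keeping the names $u,H,g,b$, and replace $m$ by $R^{N-\sigma}m(R\,\cdot)$. This turns \eqref{cacceq} into the same inequality with $R=1$. The functions are now $\frac1R\Z^N$-periodic, and
\[
g\ge-A,\qquad\int_{B_4}m|b|^{\gamma'}\le A,\qquad\|g\|_{L^{q'}(B_4(x))}\le A\quad\text{for all }x.
\]
By Lemma \ref{morrey}, $[\nabla u]\le C$. Hence $\bar u:=\omega*u$ satisfies $|\nabla\bar u|+|\Ds\bar u|\le C$, and $z:=u-\bar u$ satisfies $[z]\le[\nabla u]\int|y|\,\omega(y)\,dy\le C$.

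\medskip\noindent{\bf Step 1: A lower bound for $z$.}
At a minimum point $x_*$ of the periodic function $z$ we have $\nabla u=\nabla\bar u$. So the equation gives $\Ds z(x_*)\ge-C$. On the other hand,
\[
\Ds z(x_*)\le-c\int_{B_1(x_*)}\big(z-z(x_*)\big)\le c\,z(x_*)+C .
\]
Therefore $z\ge-C_1$ in $\R^N$.

\medskip\noindent{\bf Step 2: A test function.}
By \eqref{mv}, $z=G*\Ds u\le G*(g+C_H)$. Take a cut-off function $\chi\in C_c^\infty(B_3)$ equal to $1$ in $B_2$, and set
\[
h:=\chi\,(g+C_2),\qquad Z:=G*h .
\]
Here $C_2$ is so large that $h\ge0$ and $Z>z+C_1$ in $B_1$. The function $Z$ is supported in $B_4$, and it belongs to $C^{2s+\theta}$ for some $\theta>0$, because $g$ is H\"older continuous. We have $\Ds Z=h-\omega*h\ge-C\omega$. Since $\frac1{q'}-\frac{2s-1}N=\frac1{\gamma q'}$, the Hardy-Littlewood-Sobolev inequality gives $\|\nabla Z\|_{\gamma q'}\le C\|h\|_{q'}\le C$.

Let $\Psi:=Z-z-C_1$ and $\Omega:=\{\Psi>0\}$. Then $B_1\subset\Omega\subset B_4$. If $\Theta$ is smooth, convex and zero on $(-\infty,0]$, then $\Theta(\Psi)$ has compact support, and
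\[
0=\int mL_b\Theta(\Psi)\le\int m\,\Theta'(\Psi)L_b\Psi .
\]
Letting $\Theta'\uparrow\mathbf 1_{(0,\infty)}$, we obtain $\int_\Omega mL_b\Psi\ge0$.

\medskip\noindent{\bf Step 3: Conclusion.}
Since $\int mL_bZ=0$, it follows that
\[
\int_\Omega mL_bz\le\int_\Omega mL_bZ=-\int_{\R^N\setminus\Omega}mL_bZ\le C\int\omega m+\int_{B_4\setminus B_1}m|b||\nabla Z| .
\]
By H\"older's inequality, the last integral is at most
\[
A^{1/\gamma'}\|m\|^{1/\gamma}_{L^q(B_4\setminus B_1)}\|\nabla Z\|_{\gamma q'}.
\]
Finally, $L_bz=g+H^*(b)-L_b\bar u\ge c|b|^{\gamma'}-C$, and $\int_\Omega m\le C\int\omega m$.
\end{proof}

\begin{proposition}\label{apriori}
In case $(2)$ of Theorem \ref{main}, every classical solution satisfies $m\le C$.
\end{proposition}

\begin{proof}
After a translation, $M:=\max m=m(0)\ge1$. Lemmas \ref{energy} and \ref{GN} bound $\|m\|_q$ for all the exponents $q$ allowed in Lemma \ref{GN}. If $\sigma>N$ we can take $q=\infty$, and we are done.

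Let $\sigma\le N$. In case (2b) we may assume $\alpha\ge1$, and in case (2c) we set $\alpha:=\sigma/(N-\sigma)$. In both cases $|g|\le C(1+m)^\alpha$. So Theorem \ref{global} gives
\begin{equation}\label{bbound}
|b|\le C\ell^{1-2s},\qquad\text{where }\ell:=M^{-\alpha/\sigma}.
\end{equation}
If $\sigma=N$, Lemma \ref{harnack} and H\"older's inequality give, for every finite $q$,
\[
M\le C\,\omega_\ell*m(0)\le C\ell^{-N/q}\|m\|_q\le C_qM^{\alpha/q}.
\]
It suffices to choose $q>\alpha$.

It remains to treat $\sigma<N$, and we may assume that $M$ is large. Let $q:=N/(N-\sigma)=\alpha q'$. Then
\[
M=\ell^{\sigma-N},\qquad\|m\|_q+\|g\|_{q'}\le C,\qquad g\ge-C\ell_1^{-\sigma}\quad\text{with }\ell_1:=M^{-1/N}.
\]

\medskip\noindent{\bf Step 1: Energy concentrates at scale $\ell$.}
We fix $T$ so large that $\omega_{T\ell}*m(0)\le C(T\ell)^{\sigma-N}\|m\|_q\le M/2$. By \eqref{mvm},
\[
\int_{B_{T\ell}}|x|^{2s-1-N}|b|\,m\,dx\ge cM .
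\]
By \eqref{bbound}, the ball $B_{t\ell}$ contributes at most $Ct^{2s-1}M$ to this integral. Fixing $t$ small and using H\"older's inequality on the rest, we get
\[
cM\le C\ell^{2s-1-N}(M\ell^N)^{1/\gamma}\Big(\int_{B_{T\ell}}m|b|^{\gamma'}\Big)^{1/\gamma'}=CM\Big(\int_{B_{T\ell}}m|b|^{\gamma'}\Big)^{1/\gamma'}.
\]
Thus $\int_{B_{T\ell}}m|b|^{\gamma'}\ge c$.

\medskip\noindent{\bf Step 2: Counting scales.}
For $j\ge2$ let $R_j:=4^{-j}$ and
\[
a_j:=\|m\|_{L^q(B_{4R_j}\setminus B_{R_j})},\qquad d_j:=a_j+R_j^{N-\sigma}\,\omega_{R_j}*m(0).
\]
Then $\sum a_j^q\le C$, and the integral of $m$ on the $i$-th annulus is at most $Ca_iR_i^\sigma$. With $\kappa:=\min\{\sigma,N-\sigma+2s\}$, it follows that
\[
d_j\le C\sum_{i\ge2}4^{-\kappa|i-j|}a_i+C4^{-\kappa j},\qquad\text{and so}\qquad\sum_jd_j^q\le C .
\]
By Step 1 and Lemma \ref{cacc}, $d_j\ge c$ whenever $T\ell\le R_j\le\ell_1$. The number of these indices is therefore bounded. Hence so is $\ell_1/\ell=M^{\frac1{N-\sigma}-\frac1N}$.
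\end{proof}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{main}]
Case (1) is Theorem \ref{bdd}. In case (2), choose bounded Lipschitz functions $f_n$ with $|f_n(x,m)-f(x,\min\{m,n\})|\le1/n$. They satisfy the same assumptions as $f$, with $K+1$ in place of $K$. Theorem \ref{bdd} provides solutions $(u_n,\lambda_n,m_n)$ with $\int_Qu_n=0$, and these are classical.

By Proposition \ref{apriori}, $m_n\le C$. So $f_n(\cdot,m_n)$ is uniformly bounded. By Lemma \ref{basic}, a subsequence converges in $C^1(Q)\times\R\times C(Q)$, and the limit solves \eqref{mfg}.
\end{proof}

\section{Couplings without solutions}\label{sec:non}

In this section, periodic functions defined in terms of $|x|$ are written for $x\in[-\frac12,\frac12]^N$ and then extended periodically. The couplings we construct are locally Lipschitz, so any solution would be classical.

\subsection{Aggregation at the critical exponent}

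\begin{proof}[Proof of Theorem \ref{non}, part $(1)$]
Let
\[
f(x,m):=-\min\big\{A(1+m)^{\sigma/N},\,A_0|x|^{-\sigma}\big\}.
\]
We shall fix $A_0$ first, and then take $A$ large. No constant below depends on $A$. Suppose that $(u,\lambda,m)$ is a solution, and put $F:=f(\cdot,m)\le0$.

By \eqref{lambda}, $\lambda\le C_H$. Fix $r_0\in(0,\frac1{16}]$ with $r_0^\sigma C_H\le\frac14$, and note that $H^*\ge-H(0)\ge-C_H$. Let $r:=r_0$ if $\lambda\ge-r_0^{-\sigma}$, and $r:=|\lambda|^{-1/\sigma}$ otherwise. In both cases $r^\sigma|\lambda|\le1$. Rescale by $r$ around $0$, and call $v$, $g$, $b$ the rescaled value function, right-hand side and drift. Thus $g=r^\sigma(F(r\,\cdot)-\lambda)\le1$. The function $\mu:=r^Nm(r\,\cdot)$ is invariant for $b$, and has mass $1$ on the cube $Q_r:=[-\frac1{2r},\frac1{2r}]^N$.

\medskip\noindent{\bf Step 1: $\int\omega\mu$ is small.}
By Lemma \ref{morrey}, $[\nabla v]\le C$, with $C$ independent of $A_0$. Test the equation for $v$ with a fixed smooth probability density supported in $B_2\setminus\overline B_1$. By the same lemma, we find $y_1$ with $1<|y_1|<2$ and $r^\sigma F(ry_1)\ge-C_1$, where $C_1$ is independent of $A_0$.

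We now fix $A_0:=2^\sigma(C_1+1)$. At $ry_1$ the minimum defining $f$ must then be attained by its first entry. Hence $\mu(y_1)\le CA^{-N/\sigma}$.

We have $|g(y)|\le1+A_0|y|^{-\sigma}$ in $Q_r$. So Proposition \ref{local}, applied after rescaling by $\frac18$, gives
\begin{equation}\label{ann}
|\nabla v|+|b|\le C\qquad\text{in }B_4\setminus B_{1/4}.
\end{equation}
By Lemma \ref{harnack} at $y_1$, we conclude that $\int\omega\mu\le CA^{-N/\sigma}$.

\medskip\noindent{\bf Step 2: $\int\omega\mu\ge c$.}
This is clear if $r=r_0$. Otherwise $r^\sigma\lambda=-1$, and so
\[
L_bv\ge\tfrac34-A_0|y|^{-\sigma}\qquad\text{in }Q_r .
\]
Take a cut-off function $\chi\in C_c^\infty(B_2)$ equal to $1$ in $B_1$. Then $(1-\chi)L_bv\ge\frac12-C\omega$ in $Q_r$. Since $\int_{Q_r}\mu L_bv=0$, we get
\begin{equation}\label{neg}
\int\chi\mu\,L_bv\le-\frac12+C\int\omega\mu .
\end{equation}

Normalize $v$ to have zero mean on $B_1$. From $[\nabla v]\le C$ and \eqref{ann} we obtain $\int\omega|v|\le C$, and $|v|\le C$ in $B_4\setminus B_{1/4}$. Now
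\[
L_b(\chi v)=\chi L_bv+v\,b\cdot\nabla\chi+J,\qquad J(x):=c_{N,s}\,\mathrm{p.v.}\!\int\frac{(\chi(x)-\chi(y))\,v(y)}{|x-y|^{N+2s}}\,dy .
\]
The region $|x-y|<\frac14$ contributes to $J$ only if $\frac34\le|x|\le\frac94$. Its contribution is then bounded, by \eqref{ann} and the smoothness of $\chi$. The remaining region contributes at most $C\omega(x)\int\omega|v|$. Hence $|L_b(\chi v)-\chi L_bv|\le C\omega$. As $\int\mu L_b(\chi v)=0$, the left-hand side of \eqref{neg} is at least $-C\int\omega\mu$. This proves the claim.

\smallskip
For large $A$, Steps 1 and 2 contradict each other.
\end{proof}

\subsection{Congestion beyond the critical exponent}

Let $\sigma<N$ and $\alpha>\sigma/(N-\sigma)$, and set $\tau:=N-\sigma/\alpha\in(\sigma,N)$. The main point is to construct solutions whose density is as large as the $\frac1\alpha$-th power of the cost.

\begin{proposition}\label{tower}
There exist $\varrho\in(0,1)$, $\lambda_0\in\R$ and, for all large $n$, classical solutions $(u_n,\lambda_0,m_n)$ of \eqref{mfg} with right-hand sides $g_n=g_n(x)$, such that
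\[
c\,d_n^{-\sigma}\le g_n\le C\,d_n^{-\sigma}\quad\text{and}\quad m_n\ge c\,d_n^{\,\tau-N},\qquad\text{where }d_n(x):=|x|+\varrho^n .
\]
The constants do not depend on $n$. Moreover, $g_n$ converges locally uniformly in $Q\setminus\{0\}$ to a locally Lipschitz function $g$.
\end{proposition}

\begin{proof}
Primes denote radial derivatives. Fix $\vartheta\in(0,1)$ with
\[
N+2s-\tau<\vartheta(N+2s)<N+2s-\sigma,
\]
and let $r:=\varrho^\vartheta$. For small $\varrho$ we have $2\varrho<r<\frac12$, and as $\varrho\to0$
\begin{equation}\label{limits}
\varrho^{-\sigma}(\varrho/r)^{N+2s}\to0,\qquad\varrho^{-\tau}(\varrho/r)^{N+2s}\to\infty .
\end{equation}

\medskip\noindent{\bf Step 1: The profiles.}
Fix a smooth radial function $\eta$ with $\eta'\le0$, $\eta=1$ in $B_1$ and $\eta=0$ outside $B_2$. Let $\phi$ be smooth and radial, with $\phi=0$ for $|x|\notin(\varrho,1)$, $\phi'>0$ on $(\varrho,r)$ and $\phi'<0$ on $(r,1)$. Set
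\[
U:=\eta-\delta\phi,\qquad W:=\eta(2\,\cdot)+\delta\phi .
\]
Every point of $\overline B_1$ is a global maximum point of $\eta$, and $\eta(2\,\cdot)\ge0$ vanishes outside $B_1$. Hence, if $\delta=\delta(\varrho)>0$ is small,
\begin{equation}\label{signs}
|\Ds U|+|\Ds W|\le C_0\omega,\qquad\Ds U\ge c_0\ \text{ in }\overline B_1,\qquad\Ds W\le-c_0\omega\ \text{ outside }B_1,
\end{equation}
with $c_0$, $C_0$ independent of $\varrho$. For integers $n\ge k_0\ge1$, define on $\R^N$
\[
w_n(x):=\sum_{k=k_0}^n\varrho^{k(2s-\sigma)}U(x/\varrho^k),\qquad\psi_n(x):=\sum_{k=k_0}^n\varrho^{k(2s-\tau)}W(x/\varrho^k).
\]
Let $\Sigma_n:=\{\varrho^n\le|x|\le\varrho^{k_0}\}$. We call \emph{critical} the spheres contained in $\Sigma_n$ whose radius has the form $\varrho^j$ or $r\varrho^j$.

For $x=\varrho^jy$, with $k_0\le j<n$ and $\varrho\le|y|\le1$, we have
\begin{equation}\label{slopes}
\begin{split}
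w_n'(x)&=\varrho^{j(\beta-1)}\big(-\delta\phi'(|y|)+\varrho^{\beta-1}\eta'(|y|/\varrho)\big),\\
\psi_n'(x)&=\varrho^{j(2s-1-\tau)}\big(\delta\phi'(|y|)+2\eta'(2|y|)\big).
\end{split}
\end{equation}
In the first line, the term with $\eta'$ vanishes unless $|y|<2\varrho$. In the second, it vanishes unless $|y|>\frac12$. So in neither line can the two terms have opposite signs. It follows that $w_n'$ and $\psi_n'$ vanish on the critical spheres, and that $w_n'\psi_n'<0$ in the rest of $\Sigma_n$.

\medskip\noindent{\bf Step 2: Signs on the critical spheres.}
Let $x=\varrho^jy$ lie on a critical sphere, with $|y|\in\{r,1\}$. Then
\[
\varrho^{j\sigma}\Ds w_n(x)=\sum_{k=k_0}^n\varrho^{(j-k)\sigma}(\Ds U)(\varrho^{j-k}y),
\]
and the same formula holds with $\psi_n,\tau,W$ in place of $w_n,\sigma,U$. We use \eqref{signs} and \eqref{limits}.

For $w_n$, the terms with $k<j$ are positive and the term $k=j$ is at least $c_0$. The terms with $k>j$ add up to $O(\varrho^{-\sigma}(\varrho/r)^{N+2s})=o(1)$.

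For $\psi_n$, the terms with $k>j$ are negative, and those with $k<j$ add up to $O(\varrho^\tau)$. If $|y|=1$, the term $k=j$ is at most $-c$. If $|y|=r$, then $j<n$. In this case the term $k=j$ is bounded, while the term $k=j+1$ is at most $-c\varrho^{-\tau}(\varrho/r)^{N+2s}$, which tends to $-\infty$.

We now fix $\varrho$ small, and with it $\phi$ and $\delta$. From here on constants may depend on these choices, but never on $n$. Until $k_0$ is chosen, they do not depend on $k_0$ either. We have shown that, on the critical spheres,
\begin{equation}\label{crit}
\Ds w_n\ge c|x|^{-\sigma},\qquad\Ds\psi_n\le-c|x|^{-\tau}.
\end{equation}
Summing geometric series, we also find
\begin{equation}\label{upper}
\begin{split}
|\Ds w_n|+d_n|\nabla\Ds w_n|+d_n^{1-2s}|\nabla w_n|&\le Cd_n^{-\sigma},\\
|\Ds\psi_n|+d_n|\nabla\Ds\psi_n|+d_n^{1-2s}|\nabla\psi_n|&\le Cd_n^{-\tau}.
\end{split}
\end{equation}
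Therefore, for some small $\kappa>0$, \eqref{crit} holds (with a smaller $c$) on the set $\mathcal N_n$ of points $x\in\Sigma_n$ within distance $\kappa|x|$ of a critical sphere. By \eqref{slopes},
\begin{equation}\label{off}
|w_n'|\ge c|x|^{\beta-1},\qquad|\psi_n'|\ge c|x|^{2s-1-\tau}\qquad\text{in }\Sigma_n\setminus\mathcal N_n .
\end{equation}

\medskip\noindent{\bf Step 3: Choice of $u_n$.}
We take $k_0$ so large that $w_n$ is supported in $B_{1/4}$. Let $u_n$ be the periodic extension of $Tw_n$, where $T\ge1$. Let $b_n:=\nabla H(\nabla u_n)$, and let $m_n$ be the invariant density of $b_n$.

Let $k_0\le j\le n$. In $\Sigma_j$ we have $\nabla w_n=\nabla w_j$, and $\nabla\psi_j$ points in the opposite direction. By the last inequality in \eqref{Hcons},
\[
L_{b_n}\psi_j\le\Ds\psi_j+C|\psi_j'|-cT^{\gamma-1}|w_j'|^{\gamma-1}|\psi_j'|\qquad\text{in }\Sigma_j .
\]
In $\mathcal N_j$ the right-hand side is at most $(-c+C\varrho^{k_0(2s-1)})|x|^{-\tau}$. We fix $k_0$ so that this coefficient is negative. In $\Sigma_j\setminus\mathcal N_j$ it is at most $(C-cT^{\gamma-1})|x|^{-\tau}$, by \eqref{upper}, \eqref{off} and the identity $(\beta-1)(\gamma-1)=1-2s$. In the same way, as $(\beta-1)\gamma=-\sigma$,
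\[
T\Ds w_n+H(T\nabla w_n)\ge
\begin{cases}
c|x|^{-\sigma}-C_H&\text{in }\mathcal N_n,\\
(cT^\gamma-CT)|x|^{-\sigma}-C_H&\text{in }\Sigma_n\setminus\mathcal N_n,\\
c_0\varrho^{-n\sigma}-C_H&\text{in }B_{\varrho^n}.
\end{cases}
\]
We fix $T$ so that $C-cT^{\gamma-1}<0$ and $cT^\gamma-CT>0$. Constants may now depend on $k_0$ and $T$.

Since $\|w_n\|_{L^1}\le C$, we have $|\Ds u_n-T\Ds w_n|\le C$ in $[-\frac12,\frac12]^N$. Hence, for a large $\lambda_0$ independent of $n$,
\[
g_n:=\Ds u_n+H(\nabla u_n)+\lambda_0
\]
satisfies $cd_n^{-\sigma}\le g_n\le Cd_n^{-\sigma}$. On each compact subset of $Q\setminus\{0\}$, the gradient $\nabla u_n$ is eventually independent of $n$, and $\Ds u_n$ converges with all its derivatives. This gives the claims about $g$.

\medskip\noindent{\bf Step 4: The lower bound for $m_n$.}
By \eqref{upper}, $|b_n|\le Cd_n^{1-2s}$. In $B_{\varrho^j}$ the gradient of $\psi_j$ vanishes unless $|x|\ge\varrho^{j+1}$, so $L_{b_n}\psi_j\le C\varrho^{-j\tau}$ there. Outside $B_{\varrho^{k_0}}$ we have $\nabla\psi_j=0$, and $\Ds\psi_j\le-c\omega$ by \eqref{signs}. Together with Step 3, this shows that
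\[
L_{b_n}\psi_j\le C\varrho^{-j\tau}\mathbf 1_{B_{\varrho^j}}-c\,\omega\qquad\text{in }\R^N .
\]
Since $\int m_nL_{b_n}\psi_j=0$ and $\int\omega m_n\ge c$, we obtain
\[
\int_{B_{\varrho^j}}m_n\ge c\varrho^{j\tau}\qquad\text{for }k_0\le j\le n .
\]
Given $x\in[-\frac12,\frac12]^N$, let $t:=d_n(x)/2$, and choose $j\in[k_0,n]$ with $\varrho^j$ comparable to $t$. Then $|b_n|\le Ct^{1-2s}$ in $B_t(x)$, and $B_{\varrho^j}\subset B_{Ct}(x)$. By Lemma \ref{harnack},
\[
m_n(x)\ge c\,\omega_t*m_n(x)\ge ct^{-N}\int_{B_{\varrho^j}}m_n\ge c\,d_n(x)^{\tau-N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}, part $(2)$]
With $g$ as in Proposition \ref{tower} and $g(0):=+\infty$, let
\[
f(x,m):=\min\big\{g(x),\,A(1+m)^\alpha\big\}.
\]
This function is nonnegative and nondecreasing in $m$. It is locally Lipschitz, because $g(x)\to\infty$ as $x\to0$. Since $\alpha(N-\tau)=\sigma$, we can fix $A$ so large that, for all large $n$,
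\[
f(x,m_n(x))=g(x)\qquad\text{whenever }|x|\ge\varrho^n .
\]
Suppose that $(u,\lambda,m)$ is a solution, and let $F:=f(\cdot,m)$. As $F$ and $m$ are bounded, there is $\eps>0$ such that $g_n\ge F+1$ and $m_n\ge m+1$ in $B_\eps$ for all large $n$. Outside $B_\eps$, the monotonicity of $f$ gives
\[
(F-g_n)(m-m_n)\ge(g-g_n)(m-m_n)\ge-|g-g_n|\,(m+m_n).
\]
Therefore, by \eqref{mono},
\[
0\ge\int_Q(F-g_n)(m-m_n)\ge|B_\eps|-2\sup_{Q\setminus B_\eps}|g-g_n| .
\]
This is false for large $n$.
\end{proof}

Corollary \ref{iff} follows from Theorems \ref{main} and \ref{non} and Lemma \ref{basic}.

\section{Further properties: power couplings and uniqueness}\label{sec:further}

If the dependence on $x$ is smooth and separate from that on $m$, one can go beyond the threshold of Corollary \ref{iff}. The following is the fractional counterpart of the range obtained for $s=1$ in \cite{gp}.

\begin{proposition}
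Let $f(x,m)=m^\alpha+V(x)$, with $V\in C^2(Q)$, $\alpha>0$ and $(N-2-\sigma)\alpha<\sigma$. Then \eqref{mfg} has a classical solution.
\end{proposition}

\begin{proof}
For $k\ge1$, Theorem \ref{bdd} gives a solution $(u,\lambda,m)$ for the coupling $\min\{m,k\}^\alpha+V$. It is classical because $m>0$. Let $\tilde m:=\min\{m,k\}$. Lemma \ref{energy} gives $|\lambda|+\int_Q\tilde m^{\alpha+1}\le C$. Here and below, $C$ may depend on $\alpha$ and $V$, but not on $k$.

Write $\delta_h\varphi:=\varphi(\cdot+h)-\varphi$. Applying \eqref{mono} to the solution and its translate, we get
\[
c\int_Q\big|\delta_h\tilde m^{(\alpha+1)/2}\big|^2\le\int_Q\delta_h(\tilde m^\alpha)\,\delta_hm\le-\int_Qm\,\delta_{-h}\delta_hV\le C|h|^2 .
\]
So $\tilde m^{(\alpha+1)/2}$ is bounded in $H^1(Q)$. By the Sobolev embedding and the assumption on $\alpha$, we have $\|\tilde m\|_q\le C$ for some $q>N\alpha/\sigma$.

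Let $M:=\max\tilde m\ge1$ and $\ell:=M^{-\alpha/\sigma}$. By Theorem \ref{global} and Lemma \ref{harnack}, $\tilde m\ge cM$ in a ball of radius $\ell$. Hence $M^q\ell^N\le C$, that is, $M\le C$. For $k>C$ we thus have $\tilde m=m$.
\end{proof}

Finally, the argument of \cite{ll} gives uniqueness in the monotone case.

\begin{proposition}
If $H$ is strictly convex and $f$ is nondecreasing in $m$, then \eqref{mfg} has at most one classical solution, up to adding a constant to $u$.
\end{proposition}

\begin{proof}
For two solutions, both sides of \eqref{mono} must vanish. The densities are positive, so $\nabla u_1=\nabla u_2$. Then $m_1=m_2$ by the uniqueness of the invariant density, and the first equation gives $\lambda_1=\lambda_2$.
\end{proof}

\end{document}
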